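\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bb}{\mathbin{{\boxplus}{\boxplus}}}
\newcommand{\no}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\bigskip\noindent{\bf {\em Proof.}} }
\numberwithin{equation}{section}

\begin{document}

\title[The Bi-free Central Limit]{The Optimal Rate in the Bi-free Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Berry--Esseen bound of optimal order for bi-free sums of hermitian two-faced families, uniformly over products of a given number of bounded Borel functions of the sums. We also obtain sharp total variation bounds for free and bi-free convolutions of measures with finite second moments.
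\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Voiculescu's bi-free central limit theorem \cite[Theorem 7.9]{V1} says that normalized sums $S_k=\sum_n a_k^{(n)}$ of bi-free two-faced families converge in moments to a family $(s_k)$ built from left and right creation and annihilation operators. For hermitian variables one may replace the powers in a moment by bounded Borel functions, for instance by spectral projections, and ask whether convergence persists and how fast it is. We will show that if $|f_1|,\dots,|f_m|\le1$, then
\[
\varphi\big(f_1(S_{k_1})\cdots f_m(S_{k_m})\big)-\big\langle f_1(s_{k_1})\cdots f_m(s_{k_m})1,1\big\rangle=O(\Lambda),
\]
where $\Lambda$ bounds the error in the covariances and the truncated Lyapunov fractions $\sum_n\varphi\big(a_k^{(n)}\min(1,|a_l^{(n)}|)a_k^{(n)}\big)$. There may be any number of left and right variables. They need not commute, the state need not be a trace, the summands need not have the same distribution, and their norms play no role. The constant depends only on $m$ and on the distance $\delta$ from the correlations of distinct limit variables to the unit circle. The order $\Lambda$ is optimal, and the dependence on $\delta$ cannot be removed. For uniformly small summands the Lyapunov fractions must tend to zero if there is to be convergence at all. For bi-free convolutions of planar measures we prove the total variation bound $O(\Lambda/\delta)$, which is sharp in both parameters. We do not determine how the constant grows with $m$.

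Weak limit theorems for commuting bi-free pairs are in \cite{HHW}. The only earlier bi-free rate we know of is due to Hamdan \cite{H}, for identically distributed commuting pairs and a metric defined through $R$-transforms. For one variable bi-freeness is freeness. There, after \cite{K}, \cite{CG1}, \cite{N}, Maejima and Sakuma \cite{MS} recently reached the order $\Lambda$ in the Kolmogorov distance. The case $m=1$ of our theorem strengthens this to total variation. (For densities of identically distributed free sums, including $L^1$-rates, see \cite{BV2}, \cite{W}, \cite{CG2}.) The multivariate free estimates of \cite{MSp}, \cite{BM} concern operator-valued Cauchy transforms and distribution functions of pencils and polynomials, which form a different class of tests.

Several of our tools have precedents. The resolvent formula in Section 2 extends the partial $R$-transform of \cite{V2} (see also \cite{BBGS}) to any number of resolvents. Its proof collapses non-crossing partitions to systems of polygons, a device used in \cite{HKS}. For one semicircular variable it is the non-crossing graph formula of \cite{CES}, and sums over dissections occur for divided differences of inverse functions in \cite{FL}. As in \cite{MS}, we add $R$-transforms on a common domain and perturb the semicircle equation. The truncation step of \cite{MS} relies on an inequality for the Kolmogorov distance, and we work without it.

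Section 1 fixes notation and hypotheses, and Section 2 is combinatorial. Sections 3 and 4 continue the cumulant series far enough to reach the real axis, outside a small neighborhood of the spectral edges. Section 5 estimates the resulting singular integrals. The main theorem is in Section 6, the total variation bounds are in Section 7, and Section 8 deals with sharpness.

\section{Preliminaries on Bi-free Sums}

\noindent{\bf 1.1.} We use the terminology of \cite{V1}. Let $(\mathcal A,\varphi)$ be a $C^*$-probability space. We work in its GNS representation, so that $\varphi=\langle\,\cdot\,\xi,\xi\rangle$ and bounded Borel functions of hermitian elements are defined. Let $K=I\coprod J$, where $I$ and $J$ index the left and the right variables. We consider bi-free two-faced families $a^{(n)}=(a^{(n)}_k)_{k\in K}$, $1\le n\le N$, of hermitian elements with $\varphi(a_k^{(n)})=0$. Put $S_k=\sum_na_k^{(n)}$, and let $\mu_k$ be the distribution of $S_k$.

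\no{1.2.} Given a word $x_1\cdots x_p$ in left and right variables, order the positions by listing the left ones increasingly and then the right ones decreasingly. Call this order $\prec$. The bi-free cumulants $\kappa$ are determined by
\begin{equation}\label{mc}
\varphi(x_1\cdots x_p)=\sum_\pi\prod_{V\in\pi}\kappa(x_i: i\in V),
\end{equation}
where $\pi$ runs over the partitions which are non-crossing for $\prec$, and the arguments of each cumulant stay in their original order. They are additive for sums of bi-free families (\cite{MN}, \cite{CNS}). By M\"obius inversion they grow at most exponentially with $p$.

\no{1.3.} Let $C=(C_{kl})_{k,l\in K}\ge0$, and write $C_{kl}=\langle h(l),h(k)\rangle$ with Hilbert space vectors $h(k)$. On the full Fock space, with vacuum $1$, let $s_k=V_k+V_k^*$, where $V_k$ creates $h(k)$ on the left if $k\in I$ and on the right if $k\in J$. The only non-zero cumulants of $s=(s_k)$ are $\kappa(s_k,s_l)=C_{kl}$ \cite[Theorems 7.4, 7.8]{V1}. We assume, for some $0<\delta\le1$, that
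\begin{equation}\label{H1}
C_{kk}=1,\qquad |C_{kl}|\le1-\delta\quad(k\ne l).
\end{equation}
Each $s_k$ then has the semicircle distribution $\sigma$ on $[-2,2]$.

\no{1.4.} Put $\vartheta(t)=\min(1,|t|)$. We assume that $\Lambda>0$ satisfies, for all $k,l\in K$,
\begin{equation}\label{H2}
\begin{gathered}
\Big|\sum_n\varphi(a_k^{(n)}a_l^{(n)})-C_{kl}\Big|\le\Lambda,\\
L_{kl}:=\sum_n\varphi\big(a_k^{(n)}\vartheta(a_l^{(n)})a_k^{(n)}\big)\le\Lambda.
\end{gathered}
\end{equation}
If $\varphi$ is tracial on the algebra generated by $a^{(n)}_k,a^{(n)}_l$ for each $n$, for instance if these commute, then $L_{kl}\le L_{kk}+L_{ll}$. Indeed, $\varphi(f(a_k^{(n)})g(a_l^{(n)}))$ is then given by a positive measure on $\R^2$, and $s^2\vartheta(t)\le s^2\vartheta(s)+t^2\vartheta(t)$.

\no{1.5.} In Sections 3--5 the set $K$ is finite, and we assume in addition that
\begin{equation}\label{H3}
\sum_n\lambda_n\le\Lambda,\qquad\text{where }\ \lambda_n=\max_{k,l}\varphi\big(a_k^{(n)}\vartheta(a_l^{(n)})a_k^{(n)}\big).
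\end{equation}
We also assume there that $\Lambda$ is below a small constant, which is absolute in Sections 3 and 4 and depends only on $\delta$ in Section 5. Splitting the spectrum at $|t|=1$ and using H\"older's inequality gives
\begin{equation}\label{var}
\varphi\big((a_k^{(n)})^2\big)\le\lambda_n^{2/3}+\lambda_n\le2\lambda_n^{2/3}.
\end{equation}
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute in Sections 3 and 7. They may depend on the length $m$ of the word in Section 4, and on $m$ and $\delta$ in Sections 5 and 6.

\section{Resolvent Moments and Dissections of a Polygon}

\noindent{\bf 2.1.} Let $(x_k)_{k\in K}$ be a hermitian two-faced family, let $[m]=\{1,\dots,m\}$, and fix $\alpha:[m]\to K$. For $|u_j|$ large, let $z_j$ be the large solution of $\varphi((z_j-x_{\alpha(j)})^{-1})=1/u_j$. For $B\subset[m]$ put
\[
X_j=u_j(z_j-x_{\alpha(j)})^{-1},\qquad Y_j=X_j-1,\qquad M_B=\varphi\Big(\prod_{j\in B}X_j\Big).
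\]
Products of operators are always taken in increasing order of $j$. For $B=\{j_1<\dots<j_b\}$ define
\[
r_B=\sum_{n_1,\dots,n_b\ge1}\kappa\big(x_{\alpha(j_1)}^{[n_1]},\dots,x_{\alpha(j_b)}^{[n_b]}\big)\,u_{j_1}^{-n_1}\cdots u_{j_b}^{-n_b},
\]
where $x^{[n]}$ stands for $n$ arguments equal to $x$. As functions of the $u_j$, the $r_B$ are additive for bi-free sums.

Place the points of $[m]$ on a circle in the order $\prec$, and identify subsets with their convex hulls. A family $\cH$ of distinct subsets, each with at least two points, is {\em non-crossing} if their relative interiors are disjoint. A {\em dissection} of a polygon is a subdivision by non-crossing diagonals into {\em faces}. Its {\em edges} are these diagonals and the sides of the polygon. A set with two points has one dissection, with one edge and no face. A singleton has one dissection, with neither.

\no{2.2. Proposition.} {\em Put $q_A=r_A/(1-r_A)$ if $|A|=2$, and $q_A=r_A$ if $|A|\ge3$. With $\cH$ running over the non-crossing families in $B$ and $\cD$ over the dissections of $B$, we have
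\begin{equation}\label{hyper}
M_B=\sum_{\cH}\prod_{A\in\cH}q_A,\qquad
\varphi\Big(\prod_{j\in B}Y_j\Big)=\sum_{\cH\text{ covers }B}\ \prod_{A\in\cH}q_A,
\end{equation}
\begin{equation}\label{diss}
M_B=\sum_{\cD}\ \prod_{\text{edges }e}(1-r_e)^{-1}\prod_{\text{faces }A}\big(r_A+(-1)^{|A|-1}\big).
\end{equation}}

\pf Expand the resolvents in powers and apply \eqref{mc}. The letters coming from the $j$-th resolvent form an interval for $\prec$. Call a block of a partition local if it lies in one such interval. If $n_j$ letters of the $j$-th interval belong to non-local blocks, then the local blocks fill the $n_j+1$ gaps with arbitrary non-crossing partitions. Each gap contributes $\sum_pz_j^{-p}\varphi(x_{\alpha(j)}^p)=z_j/u_j$. So the $j$-th interval gets the weight
\[
u_jz_j^{-n_j-1}(z_j/u_j)^{n_j+1}=u_j^{-n_j},
\]
and it remains to sum over partitions without local blocks.

In such a partition the letters of a block within one interval are consecutive, since any block in between would have to leave the interval. Draw the blocks as disjoint polygons and shrink each interval to a point. We get a non-crossing family in which the two-point sets may be repeated. Larger sets are not repeated, because two blocks meeting the same three intervals cross. Conversely, the partition is recovered from this family, with parallel copies listed in order, and from the number of letters each member has at each of its vertices. These numbers are arbitrary positive integers. Summing over them gives $r_A$ for each member, and summing over the multiplicity of a two-point set $e$ gives $r_e/(1-r_e)$. This is the first formula in \eqref{hyper}. The second follows by inclusion and exclusion.

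In the right side of \eqref{diss} write $(1-r_e)^{-1}=1+q_e$ and expand. The sides of the members of a non-crossing family $\cH$ cut the rest of the polygon into convex regions. The coefficient of $\prod_{A\in\cH}q_A$ is the product, over these regions, of $\sum\prod_A(-1)^{|A|-3}$, the sum being over the dissections of the region. These dissections index the non-empty faces of a convex polytope, the associahedron, and the dimension is $\sum_A(|A|-3)$ (see \cite{L}). Each sum is therefore $1$ by Euler's formula.\qed

\no{2.3.} Call a subset of $[m]$ {\em pure} if $\alpha$ is constant on it, and {\em mixed} otherwise. A dissection of $[m]$ is {\em reduced} if no two pure faces share an edge. Its {\em cells} are the pure faces, together with those pure edges which are not sides of pure faces. Let $d_j$ be the number of cells containing $j$.

Every dissection comes from a unique reduced one by dissecting its pure faces. By \eqref{diss}, the sum over the dissections of a pure face $B$, with its sides included, is $M_B$. If $B$ is pure, $M_B$ depends only on the distribution $\mu_B$ of the one variable occurring in $B$. Hence
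\begin{equation}\label{main}
\varphi\Big(\prod_{j=1}^m(z_j-x_{\alpha(j)})^{-1}\Big)=\sum_{\cD\text{ reduced}}w_{\cD}\prod_{\text{cells }B}\int\frac{d\mu_B(x)}{\prod_{j\in B}(z_j-x)},
\end{equation}
where
\begin{equation}\label{w}
w_{\cD}=\prod_ju_j^{d_j-1}\prod_{\substack{\text{mixed}\\ \text{edges }e}}(1-r_e)^{-1}\prod_{\substack{\text{mixed}\\ \text{faces }A}}\big(r_A+(-1)^{|A|-1}\big).
\end{equation}

\no{2.4.} Fix a face or an edge $A_0$ of a dissection. Each face $A\ne A_0$ has a unique side $e(A)$ separating it from $A_0$; we allow $e(A)=A_0$. Let $A^\circ$ be the set of vertices of $A$ not in $e(A)$. Attaching the faces one by one, starting from $A_0$, we see that {\em $A_0$ and the sets $A^\circ$ partition the vertices.}

\no{2.5. Lemma.} {\em Let $\cD$ be reduced.}

a) {\em The graph joining each cell to its vertices is a forest.}

b) {\em Let $A_0$ be a mixed face or edge, and let $\cN$ be the union of $A_0$ and of the sets $A^\circ$ for the mixed faces $A\ne A_0$. Each tree of the forest can be rooted at a point of $[m]$ so that every cell has at most one child in $\cN$.}

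\pf a) A simple cycle of pure edges bounds a convex polygon which is a union of pure faces. As $\cD$ is reduced, it is a single face. So no cycle passes through two different cells.

b) Give generation $0$ to the points of $A_0$. Give the points of $A^\circ$ the larger generation occurring in $e(A)$, plus one. Root each tree at a point of least generation. A cell which is an edge has only one child, so let $B$ be a pure face. The points lying strictly on the same side of $e(B)$ as $B$ have larger generations than both ends of $e(B)$. Thus the root is not among them. No cell crosses $e(B)$, so the path from the root to $B$ meets an end of $e(B)$. By a), the first end it meets is the parent of $B$. The children of $B$ are the other end and the points of $B^\circ$, and $B^\circ\cap\cN=\emptyset$.\qed

\section{The Marginal Distributions}

\noindent{\bf 3.1.} Fix $k\in K$. Let $\rho_n$ be the distribution of $a_k^{(n)}$ and $v_n$ its variance. We write $G_\rho(z)=\int(z-t)^{-1}d\rho(t)$ and
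\[
\varepsilon_n(u)=\int\frac{t^3\,d\rho_n(t)}{u-t},\qquad\varepsilon=\sum_n\varepsilon_n,\qquad y(u)=\min(1,|\im u|).
\]
With a large absolute constant $c_0$, to be chosen in the next proof, let
\[
\begin{aligned}
V&=\{u:\ |\re u|<2,\ |u|>1/2,\ \im u>\Lambda^{1/3}\},\\
U&=\{\zeta:\ |\re\zeta|<3/2,\ |\zeta|>3/4,\ \im\zeta>c_0\Lambda^{1/3}\}.
\end{aligned}
\]
Recall that $G_\sigma(\zeta+1/\zeta)=1/\zeta$ for $|\zeta|>1$.

\no{3.2. Lemma.} a) {\em The large solution $\omega_n(u)=u+\beta_n(u)$ of the equation $G_{\rho_n}(\omega)=1/u$ continues analytically to $V$, with $|\beta_n|\le y(u)/4$ and $|\beta_n|\lesssim\lambda_n^{2/3}$.}

b) {\em There is an analytic map $u:U\to V$ with $y(u(\zeta))\asymp y(\zeta)$, such that $G:=1/u(\zeta)$ equals $G_{\mu_k}(\zeta+1/\zeta)$ when $|\zeta|>1$. With $g=1/\zeta$ and $y=y(\zeta)$,
\begin{equation}\label{Gg}
|G-g|\lesssim\frac\Lambda{y^2},\qquad G-g=\frac{\varepsilon(\zeta)}{\zeta^2(\zeta-\zeta^{-1})}+O\Big(\frac\Lambda y+\frac{\Lambda^2}{y^5}\Big).
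\end{equation}}

\pf a) Let $u\in V$ and $y=y(u)$, so that $y\ge\lambda_n^{1/3}$. On the disc $|\omega-u|\le y/4$ we have $|\omega|\asymp|u|$ and
\begin{equation}\label{dist}
|\omega-t|\gtrsim y(1+|t|)\qquad(t\in\R).
\end{equation}
Hence $|\varepsilon_n(\omega)|\lesssim\lambda_n/y$ and $|\varepsilon_n'(\omega)|\lesssim\lambda_n/y^2$. Since $G_{\rho_n}(\omega)=\omega^{-1}+\omega^{-3}(v_n+\varepsilon_n(\omega))$, the equation reads
\[
\omega=u+\Psi(\omega),\qquad\Psi(\omega)=u\omega^{-2}(v_n+\varepsilon_n(\omega)).
\]
By \eqref{var}, $|\Psi|\lesssim\lambda_n^{2/3}\le\Lambda^{1/3}y$ and $|\Psi'|\lesssim\lambda_n^{1/3}$ on the disc. The contraction principle gives a), and also $\beta_n=\Psi(u)+O(\lambda_n)$.

b) Summing the last relation and using \eqref{H2}, \eqref{H3}, we get on $V$
\[
E(u):=\sum_n\beta_n(u)-\frac1u=\frac{\varepsilon(u)}u+O(\Lambda),\qquad|E(u)|\lesssim\frac\Lambda{y(u)}.
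\]
The equation $u+\sum_n\beta_n(u)=\zeta+1/\zeta$ can be written
\[
u=\zeta-\Theta(u),\qquad\Theta(u)=\frac{E(u)}{1-(u\zeta)^{-1}}.
\]
Let $\zeta\in U$ and $y=y(\zeta)$. Then $|1-\zeta^{-2}|\ge\im\zeta/|\zeta|\ge y/3$, so the denominator has modulus at least $y/6$ on the disc $|u-\zeta|\le y/24$. By Cauchy's estimate for $E'$, on this disc $|\Theta|\lesssim\Lambda/y^2$ and $|\Theta'|\lesssim\Lambda/y^3\le c_0^{-3}$. For large $c_0$ the contraction principle gives an analytic solution with
\[
|u-\zeta|\lesssim\Lambda/y^2,\qquad u-\zeta=-\Theta(\zeta)+O(\Lambda^2/y^5).
\]
This implies \eqref{Gg}. The $a_k^{(n)}$ are free \cite[Proposition 2.15]{V1}, so for large $\zeta$ the identity $G=G_{\mu_k}(\zeta+1/\zeta)$ is the additivity of the $R$-transform \cite{V0}. It extends to the connected set $U\cap\{|\zeta|>1\}$.\qed

\bigskip
We extend these functions by conjugation to the mirror images $V^*$ and $U^*$ of $V$ and $U$.

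\no{3.3.} For $x=2\cos\theta$, $0<\theta<\pi$, put $y_x=\sin\theta$. Define the integer $\ell_0$ by $4c_0\Lambda^{1/3}\le2^{-\ell_0}<8c_0\Lambda^{1/3}$, so that $8^{-\ell_0}\asymp\Lambda$. Let
\[
\Delta_\ell=\{x:2^{-\ell-1}<y_x\le2^{-\ell}\}\quad(0\le\ell\le\ell_0),\qquad D=\bigcup_{\ell<\ell_0}\Delta_\ell,
\]
and let $\Delta_{\ell_0+1}=\R\setminus(D\cup\Delta_{\ell_0})$. The set $D$ is an open interval. For $\ell\le\ell_0$ the length of $\Delta_\ell$ is $\asymp4^{-\ell}$. If $\ell'\ge\ell+2$, the distance from $\Delta_\ell$ to $\Delta_{\ell'}$ is $\gtrsim4^{-\ell}$.

By Stieltjes inversion, $\mu_k$ has the density $-\pi^{-1}\im G$, evaluated at $\zeta=e^{i\theta}$, on $D\cup\Delta_{\ell_0}$. Integrating the first bound in \eqref{Gg} would lose a logarithm. The imaginary part behaves better.

\no{3.4. Proposition.} {\em We have
\[
\sum_{\ell\le\ell_0}4^{-\ell}\sup_{\Delta_\ell}|\im(G-g)|\lesssim\Lambda,\qquad(\mu_k+\sigma)(\R\setminus D)\lesssim\Lambda.
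\]
In particular the total variation norm $\|\mu_k-\sigma\|$ is $O(\Lambda)$.}

\pf For $\zeta=e^{i\theta}$ we have $\zeta-\zeta^{-1}=2iy$ and $|\zeta^{-2}-1|=2y$. So \eqref{Gg} gives
\[
y^2|\im(G-g)|\lesssim\sum_n\int|t|^3\,\frac{y|\cos\theta-t|}{|\zeta-t|^2}\,d\rho_n(t)+\Lambda y+\frac{\Lambda^2}{y^3}.
\]
The last two terms have sum $O(\Lambda)$ over $y=2^{-\ell}$, $\ell\le\ell_0$. For the first, suppose by symmetry that $\cos\theta\ge0$, and put $b=|1-t|$. Then $|\cos\theta-t|\le b+y^2$ and $|\zeta-t|\ge\max(y,b-2y)\ge(b+y)/4$. Moreover
\[
\sum_{\ell\ge0}\frac{2^{-\ell}(b+4^{-\ell})}{(b+2^{-\ell})^2}\lesssim\frac1{1+b}\lesssim\frac1{1+|t|}.
\]
Since $|t|^3/(1+|t|)\le t^2\vartheta(t)$, the first assertion follows. It gives $|\mu_k-\sigma|(D)\lesssim\Lambda$. As $\sigma(\R\setminus D)\lesssim8^{-\ell_0}$ and both measures have mass $1$, the other assertions follow too.\qed

\section{The Mixed Cumulant Series}

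\noindent{\bf 4.1.} Fix $\alpha:[m]\to K$. For $u_j\in V\cup V^*$ put $y_j=y(u_j)$ and $y_B=\prod_{j\in B}y_j$. For $e=\{i<j\}$ put $C_e=C_{\alpha(i)\alpha(j)}$.

\no{4.2. Proposition.} {\em The series $r_B$ of the family $S$ continue analytically to $u_j\in V\cup V^*$, and
\[
r_e=\frac{C_e}{u_iu_j}+O\Big(\frac\Lambda{y_e}\Big)\quad(e=\{i<j\}),\qquad|r_B|\lesssim\frac\Lambda{y_B}\quad(|B|\ge3).
\]}

\pf By additivity, \eqref{H2} and \eqref{H3}, it suffices to treat one summand, with $\lambda=\lambda_n$ in place of $\Lambda$ and $\varphi(a_ia_j)$ in place of $C_e$. Here $a_j$ is short for $a^{(n)}_{\alpha(j)}$.

Lemma 3.2 a) continues the operators $Y_j$ of this summand to $V\cup V^*$. Put $Z_j=Y_j-a_j/u_j$. With indices omitted, $Y_j$ and $Z_j$ are the following functions of $a_j$:
\[
Y(t)=\frac{t-\beta}{\omega-t},\qquad Z(t)=t\cdot\frac t{u(\omega-t)}-\frac{\beta(u+t)}{u(\omega-t)}.
\]
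By \eqref{dist}, uniformly in $t$,
\[
|Y(t)|\lesssim\frac{\vartheta(t)+\lambda^{2/3}}y,\qquad Z(t)=t\cdot O\Big(\frac{\vartheta(t)}y\Big)+O\Big(\frac{\lambda^{2/3}}y\Big).
\]
We have $\|\vartheta(a_j)^{1/2}a_i\xi\|^2\le\lambda$ and $\|a_i\xi\|\lesssim\lambda^{1/3}$ for all $i,j$. So the Cauchy--Schwarz inequality gives
\[
\|Z_j\xi\|=\|Z_j^*\xi\|\lesssim\lambda^{1/2}/y_j,\qquad|\varphi(a_iZ_j)|+|\varphi(Z_ja_i)|\lesssim\lambda/y_j.
\]
Therefore
\[
q_e=\varphi(Y_iY_j)=\frac{\varphi(a_ia_j)}{u_iu_j}+O(\lambda/y_e).
\]
As $y_j\ge\lambda^{1/3}$, we get $|q_e|\lesssim\lambda^{1/3}$ and $|q_e|^2\lesssim\lambda/y_e$, with absolute constants. Since $r_e=q_e/(1+q_e)$, the assertion for two points follows.

Now let $|B|\ge3$, say $B=\{1,\dots,b\}$. Write $Y_j=W_jT_jW_j$, where $W_j=(\vartheta(a_j)+\lambda^{2/3})^{1/2}$ and $\|T_j\|\lesssim1/y_j$. The bounds above give $\|W_iY_j\xi\|+\|W_iY_j^*\xi\|\lesssim\lambda^{1/2}/y_j$. Hence
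\[
|\varphi(Y_1\cdots Y_b)|\lesssim\frac{\|W_2Y_1^*\xi\|\,\|W_{b-1}Y_b\xi\|}{y_2\cdots y_{b-1}}\lesssim\frac\lambda{y_B}.
\]
In the second formula of \eqref{hyper}, the families containing $B$ itself contribute $r_B\prod_e(1+q_e)$, the product being over the sides of $B$. This continues $r_B$ analytically, by induction on $|B|$. It remains to bound the contribution of each other family $\cH$ covering $B$ by $O(\lambda/y_B)$.

If $\cH$ consists of two-point sets, it has at least two members, and we use $|q_e|^2\lesssim\lambda/y_B$. Otherwise its members with three or more points are faces of a dissection of $B$. Choose one of them as $A_0$ in 2.4. By induction $|r_{A_0}|\lesssim\lambda/y_{A_0}$, and each of the others satisfies $|r_A|\lesssim\lambda/y_A\le1/y_{A^\circ}$. The sets $A_0$, $A^\circ$ are disjoint and the $q_e$ are bounded, so the product is $O(\lambda/y_B)$.\qed

\section{Cauchy Integrals along a Forest}

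\noindent{\bf 5.1.} Put
\[
\Phi_S(f)=\varphi\Big(\prod_{j=1}^mf_j(S_{\alpha(j)})\Big),\qquad\Phi_s(f)=\Big\langle\prod_{j=1}^mf_j(s_{\alpha(j)})1,1\Big\rangle.
\]
Until 5.7 the $f_j$ are continuous, have compact support in $D$, and satisfy $|f_j|\le1$.

Let $z_j=\zeta_j+1/\zeta_j$, and let $u_j$, $G_j$, $g_j$ be the functions of $\zeta_j$ given by Lemma 3.2 b) for $k=\alpha(j)$. We restrict $\zeta_j$ to
\[
U_\delta=\{\zeta\in U\cup U^*:|\zeta|>1-\delta/8\}.
\]
For a mixed edge $e=\{i<j\}$ we then have $|C_eg_ig_j|\le1-3\delta/4$. Both $C_eG_iG_j$ and $r_e$ differ from $C_eg_ig_j$ by at most an absolute multiple of $\Lambda^{1/3}$. So both have modulus at most $1-\delta/2$. Hence the functions $w_{\cD}$ of $S$ are analytic on $U_\delta^m$, and \eqref{main} holds there by continuation when all $|\zeta_j|>1$. For the family $s$ the corresponding function is $P_{\cD}(g)=P_{\cD}(g_1,\dots,g_m)$, where
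\[
P_{\cD}(t)=\prod_jt_j^{1-d_j}\prod_{\substack{\text{mixed edges}\\e=\{i<j\}}}(1-C_et_it_j)^{-1}\prod_{\substack{\text{mixed}\\\text{faces }A}}(-1)^{|A|-1}.
\]

Write $\oint=\int_{D-i\tau}-\int_{D+i\tau}$. For a reduced dissection $\cD$ and a kernel $w$, let
\[
\cI_\mu[w]=\lim_{\tau\downarrow0}\oint\!\cdots\!\oint w(z)\prod_{\text{cells }B}\int\frac{d\mu_B(x)}{\prod_{j\in B}(z_j-x)}\ \prod_j\frac{f_j(\re z_j)\,dz_j}{2\pi i}.
\]
Define $\cI_\sigma$ in the same way, with $\sigma$ in place of every $\mu_B$. The limits we use will be seen to exist. The Poisson integrals of $f_j$ converge uniformly to $f_j$, so \eqref{main} gives
\begin{equation}\label{Phi}
\Phi_S(f)=\sum_{\cD}\cI_\mu[w_{\cD}],\qquad\Phi_s(f)=\sum_{\cD}\cI_\sigma[P_{\cD}(g)].
\end{equation}
We will compare both terms with $\cI_\mu[P_{\cD}(G)]$.

\no{5.2.} Let $\cC_\pm\nu(x)=\int(x\pm i0-t)^{-1}d\nu(t)$. For a pair $\psi=(\psi^+,\psi^-)$ of functions on $D$, extended by zero, put $[\psi]=\psi^+-\psi^-$ and
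\[
T\psi=\frac1{2\pi i}(\cC_-\psi^+-\cC_+\psi^-)=\psi^++\frac1{2\pi i}\cC_+[\psi].
\]
Suppose that $w=\prod_jw_j(z_j)$, with bounded factors having boundary values $w_j^\pm$ on $D$. Root each tree of Lemma 2.5 at any point of $[m]$, and integrate from the leaves to the roots. This gives the recursion
\begin{equation}\label{rec}
\psi_j^\pm=f_jw_j^\pm\prod_{B\text{ child of }j}\cC_\pm\nu_B,\qquad\nu_B=\Big(\prod_{j\text{ child of }B}T\psi_j\Big)\mu_B,
\end{equation}
and the value
\begin{equation}\label{root}
\cI_\mu[w]=\prod_{\text{roots }j}\frac{-1}{2\pi i}\int_D[\psi_j]\,dx.
\end{equation}

To justify the limit, note that for $\tau>0$ the same recursion holds by Fubini's theorem, with the first expression for $T$ and with Cauchy integrals at heights $\pm\tau$. By the theorem of M.~Riesz, these operators are uniformly bounded and strongly convergent on $L^p(\R)$, $1<p<\infty$. Each $\mu_B$ has a bounded density on $D\cup\Delta_{\ell_0}$, and the rest of it lies at a positive distance from $D$. So H\"older's inequality gives convergence at each step. It also bounds the integral by a multiple of $\prod_j\sup|w_j|$, uniformly in $\tau$. Thus series of product kernels which converge absolutely in the supremum norm may be integrated term by term.

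\no{5.3.} We need bounds independent of $\ell_0$. Let $2\le p<\infty$. For a function $h$ on $\R$ and $\ell\le\ell_0$, let $|h|_{\ell,p}$ be its $L^p$-norm for normalized Lebesgue measure on $\Delta_\ell$. For $\ell=\ell_0+1$ let it be $\sup_{\Delta_\ell}|h|$. For a measure $\nu$ with a density on $D\cup\Delta_{\ell_0}$, let $|\nu|_{\ell,p}$ be the norm of the density if $\ell\le\ell_0$, and $4^\ell|\nu|(\Delta_\ell)$ if $\ell=\ell_0+1$. The two conventions agree for functions vanishing off $D$. Define spaces $\cX_a$ and $\cY$, of functions or of measures, by the families of norms
\[
\cX_a:\ \sup_\ell2^{-a\ell}|h|_{\ell,p},\qquad\quad\cY:\ \sum_\ell4^{-\ell}|h|_{\ell,p}\qquad(2\le p<\infty).
\]
{\em All memberships and inclusions below are quantitative.} A membership means that each norm is at most a constant depending only on $p,m,\delta$. For inclusions, products and linear maps, each norm of the result is at most such a constant times the product of suitable norms of the arguments.

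\no{5.4. Lemma.} a) {\em We have $\cX_a\cX_b\subset\cX_{a+b}$ and $\cX_0\cY\subset\cY$. Also $\cX_a\subset\cX_b$ if $a\le b$, and $\cX_a\subset\cY$ if $a<2$. The total variation norm is bounded on measures in $\cY$.}

b) {\em Suppose either that $\cC_\pm\nu$ is restricted to $D$, or that $\nu$ is carried by $D$. Then $\cC_\pm$ maps $\cX_a$ to $\cX_a$ for $0<a<2$, $\cX_{-1}$ to $\cX_0$, and $\cY$ to $\cX_2$.}

c) {\em We have $\mu_k,\sigma\in\cX_{-1}$ and $(\mu_k-\sigma)/\Lambda\in\cY$.}

\pf Part a) follows from H\"older's inequality and the definitions. Part b) follows by summing geometric series from
\[
|\cC_\pm\nu|_{\ell,p}\le c_p\sum_{\ell'}\min(1,4^{\ell-\ell'})\,|\nu|_{\ell',p}.
\]
To prove this inequality, split $\nu$ according to the sets $\Delta_{\ell'}$. If $|\ell-\ell'|\le1$, use Riesz's theorem; under either assumption $\Delta_{\ell_0+1}$ does not occur in these terms. Otherwise divide the mass, which is $\lesssim4^{-\ell'}|\nu|_{\ell',p}$, by the distance, which is $\gtrsim4^{-\min(\ell,\ell')}$. Part c) follows from \eqref{Gg}, Proposition 3.4 and $\Lambda\asymp8^{-\ell_0}$.\qed

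\no{5.5. Lemma.} {\em $|\cI_\mu[w_{\cD}-P_{\cD}(G)]|\lesssim\Lambda$.}

\pf Cut each $\Delta_\ell\subset D$ into $O(1)$ intervals $Q$ of length at most $\rho_Q=c'\delta4^{-\ell}$, with centers $x_Q$. Let the absolute constant $c'$ be small. Then on the disc $|z-x_Q|\le3\rho_Q$ both branches $\zeta=(z\pm i\sqrt{4-z^2})/2$ are analytic, take values in $U_\delta$, and satisfy $|\zeta|\asymp1$ and $y(\zeta)\asymp2^{-\ell}$. We work on products of such discs, with a branch chosen for each variable.

Pass from $w_{\cD}$ to $P_{\cD}(G)$ by changing the factors in \eqref{w} one at a time. Consider the difference $w$ which arises at a mixed face or edge $A_0$. By Proposition 4.2, the change in that factor is $O(\Lambda/y_{A_0})$. The factor of any other mixed face $A$ is $O(1+\Lambda/y_A)=O(1/y_{A^\circ})$. The remaining factors are bounded. Thus
\[
|w|\lesssim\Lambda\prod_jy_j^{-\chi_j},
\]
where $\chi$ is the indicator function of the set $\cN$ of Lemma 2.5.

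On each product of discs expand $w$ in powers of the $(z_j-x_{Q_j})/\rho_{Q_j}$. By Cauchy's estimates the coefficients decay geometrically. Put $\epsilon=1/(2m)$. Since $\sum_Qy_{x_Q}^\epsilon\lesssim1$, on the contours with $\tau$ small we obtain
\[
w=\Lambda\sum_\iota c_\iota\prod_jw_{\iota,j}(z_j),\qquad\sum_\iota|c_\iota|\lesssim1,\qquad|w_{\iota,j}(x\pm i\tau)|\le y_x^{-\chi_j-\epsilon}.
\]
Each $w_{\iota,j}$ is a monomial on one side of one interval $Q$, and zero elsewhere.

It remains to bound $\cI_\mu$ on one such product. Root the forest as in Lemma 2.5 b). Let $n_j$ and $n_B$ be the numbers of points of $[m]$ in the subtrees with roots $j$ and $B$. We claim that
\[
\psi_j^\pm,\ T\psi_j\in\cX_{\chi_j+\epsilon n_j},\qquad\nu_B,\ (\cC_\pm\nu_B)|_D\in\cX_{\epsilon n_B}.
\]
All these exponents lie in $[\epsilon,3/2]$, so $T$ and $\cC_\pm$ preserve the spaces. The step from the children of $j$ to $\psi_j$ is Lemma 5.4 a). In the step from the children of $B$ to $\nu_B$, at most one child has $\chi_j=1$, and this is compensated by $\mu_B\in\cX_{-1}$. The claim follows by induction. At each root $[\psi_j]\in\cX_{3/2}\subset\cY$, so \eqref{root} is bounded.\qed

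\no{5.6. Lemma.} {\em $|\cI_\mu[P_{\cD}(G)]-\cI_\sigma[P_{\cD}(g)]|\lesssim\Lambda$.}

\pf Consider two spaces of pairs of functions on $D$:
\[
\cP=\{\psi:\psi^\pm\in\cX_0,\ [\psi]\in\cX_{-1}\},\qquad\cQ=\{\psi:\psi^\pm\in\cX_2,\ [\psi]\in\cY\}.
\]
From $[\psi\phi]=[\psi]\phi^++\psi^-[\phi]$ and Lemma 5.4 we get $\cP\cP\subset\cP$ and $\cP\cQ\subset\cQ$. Both spaces are preserved by multiplication by $f_j$. Put $\cC\nu=(\cC_+\nu,\cC_-\nu)|_D$. Its jump is $-2\pi i$ times the density of $\nu$. Hence Lemma 5.4 also gives
\[
T:\cP\to\cX_0,\quad T:\cQ\to\cX_2,\quad\cC:\cX_{-1}\to\cP,\quad\cC:\cY\to\cQ.
\]

Expand $P_{\cD}(t)=\sum_{n\in\mathbb Z^m}c_n\prod_jt_j^{n_j}$. Since $(1-\delta)(1+\delta/4)^2<1$, we have
\begin{equation}\label{cn}
\sum_n|c_n|\prod_j(1+\delta/4)^{|n_j|}\lesssim1.
\end{equation}
Regard $G=G_j$ and $g$ as pairs of conjugate boundary values on $D$. By \eqref{Gg}, $|G|^{\pm1}\le1+\delta/8$ and $|\im G|+|\im g|\lesssim y_x$. For $n\in\mathbb Z$ write $G^n-g^n=(G-g)F_n$, where $\pm F_n$ is a sum of $|n|$ Laurent monomials. Then
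\[
|G^n|+|F_n|+y_x^{-1}\big(|\im G^n|+|\im g^n|+|\im F_n|\big)\lesssim(1+n^2)(1+\delta/8)^{|n|}.
\]
Also $(G-g)/\Lambda\in\cQ$, by \eqref{Gg} and Proposition 3.4. So, after division by $(1+\delta/4)^{|n|}$, the pairs $G^n$ and $g^n$ lie in $\cP$, and $(G^n-g^n)/\Lambda$ lies in $\cQ$.

In view of \eqref{cn}, it suffices to compare two recursions \eqref{rec}. One has data $w_j,\mu_B$. The other, marked with tildes, has data $\tilde w_j,\sigma$. Here $w_j,\tilde w_j\in\cP$ and $(w_j-\tilde w_j)/\Lambda\in\cQ$. For any choice of roots, induction from the leaves gives
\begin{equation}\label{bdd}
\psi_j,\tilde\psi_j\in\cP,\qquad\nu_B,\tilde\nu_B\in\cX_{-1}.
\end{equation}
A second induction, changing one factor of each product at a time, gives
\[
(\psi_j-\tilde\psi_j)/\Lambda\in\cQ,\qquad(\nu_B-\tilde\nu_B)/\Lambda\in\cY.
\]
Indeed, for $\psi_j$ we use $\cP\cQ\subset\cQ$. For $\nu_B$, changing a factor $T\psi_j$ gives a term in $\cX_2\cX_{-1}\subset\cY$, and changing the measure gives a term in $\cX_0\cY\subset\cY$. Now apply \eqref{root}.\qed

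\no{5.7. Proposition.} {\em Let $f_1,\dots,f_m$ be Borel functions with $|f_j|\le1$.}

a) {\em If all $f_j$ vanish off $D$, then $|\Phi_S(f)-\Phi_s(f)|\lesssim\Lambda$.}

b) {\em If one function $f_i$ vanishes on $D$ and the others vanish off $D$, then $|\Phi_s(f)|\lesssim\Lambda$.}

\pf In each argument separately, $\Phi_S$ and $\Phi_s$ are integrals against finite complex measures. So a bound for continuous functions with compact supports in given open sets extends, one argument at a time, to Borel functions vanishing off these sets. Part a) thus follows from \eqref{Phi} and Lemmas 5.5 and 5.6.

For b), first let all the functions be continuous with compact supports, that of $f_i$ in $\{x:0<y_x<2^{1-\ell_0}\}$ and the others in $D$. The second formula in \eqref{Phi} and the bounds \eqref{bdd} for $\tilde\psi_j$, $\tilde\nu_B$ involve only $s$. They remain true, with the same constants, if $\ell_0$ is replaced by any larger integer. Choose one so large that the enlarged interval $D$ contains the support of $f_i$, and take $i$ as a root. Then $[\tilde\psi_i]\in\cX_{-1}$ vanishes on $\Delta_\ell$ for $\ell<\ell_0-1$, so its integral is $\lesssim\sum_{\ell\ge\ell_0-1}8^{-\ell}\lesssim\Lambda$. The other factors in \eqref{root} are bounded.

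This proves b) when $f_i$ vanishes off $(-2,2)$. That is enough, because $\|s_k\|\le2$ and $\pm2$ are not eigenvalues. Indeed, $V_k$ is an isometry, so $s_k\eta=\pm2\eta$ forces $V_k\eta=\pm\eta$. Then $\eta=0$, since $V_k$ raises the degree.\qed

\section{The Bi-free Central Limit Theorem for Bounded Borel Functions}

\noindent{\bf 6.1. Theorem.} {\em Let $a^{(1)},\dots,a^{(N)}$ be bi-free two-faced families of centered hermitian variables in a $C^*$-probability space, indexed by $K=I\coprod J$, and let $S_k=\sum_na_k^{(n)}$. Let $s$ be the bi-free central limit family with covariance $C$, and assume \eqref{H1} and \eqref{H2}. Then for all $k_1,\dots,k_m\in K$ and all bounded Borel functions $f_1,\dots,f_m$,
\[
\Big|\varphi\Big(\prod_{j=1}^mf_j(S_{k_j})\Big)-\Big\langle\prod_{j=1}^mf_j(s_{k_j})1,1\Big\rangle\Big|\le c(m,\delta)\,\Lambda\prod_{j=1}^m\sup|f_j|,
\]
where $c(m,\delta)$ depends only on $m$ and $\delta$.}

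\pf We may assume that $|f_j|\le1$ and $K=\{k_1,\dots,k_m\}$. After replacing $\Lambda$ by $m^2\Lambda$ we have \eqref{H3}. The left side is at most $2$, so we may also assume that $\Lambda$ is small.

Let $\eta$ be obtained by applying to $\xi$ fewer than $m$ operators of the form $h(S_l)$, where $|h|\le1$ and $h$ vanishes off $D$. Let $\tilde\eta$ be the corresponding vector for $s$. Proposition 5.7 b), for words of length less than $2m$, gives $\|1_{\R\setminus D}(s_k)\tilde\eta\|^2\lesssim\Lambda$. Proposition 5.7 a) applies to both terms on the right of
\[
\|1_{\R\setminus D}(S_k)\eta\|^2=\langle\eta,\eta\rangle-\langle1_D(S_k)\eta,\eta\rangle.
\]
Comparing with the same identity for $s$, we get $\|1_{\R\setminus D}(S_k)\eta\|^2\lesssim\Lambda$.

Now write $f_j=f_j1_D+f_j1_{\R\setminus D}$ and expand both expectations. The two terms in which every function is restricted to $D$ differ by $O(\Lambda)$, by Proposition 5.7 a). In any other term let $i$ and $j$ be the first and the last position carrying $1_{\R\setminus D}$; they may coincide. For $S$, the modulus of this term is at most
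\[
\|1_{\R\setminus D}(S_{k_i})\eta'\|\,\|1_{\R\setminus D}(S_{k_j})\eta\|\lesssim\Lambda,
\]
with $\eta,\eta'$ as above. The same holds for $s$.\qed

\no{6.2. Corollary.} {\em Let $(z^{(n)})_{n\ge1}$ be a bi-free sequence of centered hermitian two-faced families with $K$ finite, whose mixed moments of order four are bounded in $n$. Let $S_k=N^{-1/2}\sum_{n\le N}z_k^{(n)}$, and let $C$ satisfy \eqref{H1}. Then Theorem 6.1 holds with
\[
\Lambda=O(N^{-1/2})+\max_{k,l}\Big|N^{-1}\sum_{n\le N}\varphi(z_k^{(n)}z_l^{(n)})-C_{kl}\Big|.
\]}

\pf Use $\vartheta(t)\le|t|$ and $\varphi(z_k|z_l|z_k)^2\le\varphi(z_k^2)\varphi(z_kz_l^2z_k)$.\qed

\section{Total Variation on the Line and in the Plane}

\noindent{\bf 7.1.} A commuting pair of one left and one right hermitian variable is described by a probability measure on $\R^2$, and bi-free addition gives the convolution $\bb$. Both $\boxplus$ and $\bb$ extend to weakly continuous operations on all probability measures (\cite{BV1}, \cite[Section 2]{HHW}). Let $\gamma_c$ be the planar bi-free central limit distribution with variances $1$ and covariance $c\in(-1,1)$.

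\no{7.2. Theorem.} {\em Let $\rho_1,\dots,\rho_N$ be centered probability measures with finite second moments, on $\R$ or on $\R^2$. Suppose that the variances of each coordinate add up to $1$, and put
\[
\Lambda=\sum_n\int|x|^2\min(1,|x|)\,d\rho_n(x).
\]
Then, with absolute constants, the following hold.}

a) {\em On $\R$, $\ \|\rho_1\boxplus\dots\boxplus\rho_N-\sigma\|\lesssim\Lambda$.}

b) {\em On $\R^2$, if the covariances add up to $c\in(-1,1)$, then}
\[
\|\rho_1\bb\cdots\bb\rho_N-\gamma_c\|\lesssim\frac\Lambda{1-|c|}.
\]

\pf Truncate the measures at a high level and center them again. Then \eqref{H2} and \eqref{H3} hold with $2\Lambda$. The norm is weakly lower semicontinuous, so it suffices to treat bounded variables satisfying \eqref{H2} and \eqref{H3}. Part a) is then Proposition 3.4, the case of large $\Lambda$ being trivial.

For b) put $\delta=1-|c|$. We may assume that $\Lambda/\delta$ is small. Let $y_0=c_1(\Lambda/\delta)^{1/3}$, where $c_1\ge8c_0$ is a large absolute constant, and let $D_1=\{x:y_x>y_0\}\subset D$. By Proposition 3.4, both measures give mass $O(\Lambda/\delta)$ to the complement of $D_1^2$.

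By \eqref{main} their Cauchy transforms are $G_1G_2/(1-r_e)$, where $e=\{1,2\}$, and $H(g_1,g_2)=g_1g_2/(1-cg_1g_2)$. Consider any of the four boundary values over $D_1^2$, with $x_j=2\cos\theta_j$ and $y_j=\sin\theta_j$. Put
\[
d=|1-cg_1g_2|\ge\delta,\qquad b=\Lambda(y_1^{-2}+y_2^{-2})\le2\delta/c_1^3.
\]
For $c_1$ large, \eqref{Gg}, Proposition 4.2 and Taylor's formula give
\[
\frac{G_1G_2}{1-r_e}-H(g_1,g_2)=\sum_{j=1}^2\partial_jH(g_1,g_2)(G_j-g_j)+O\Big(\frac\Lambda{y_1y_2d^2}+\frac{b^2}{d^3}\Big).
\]
The boundary values are attained continuously. By Stieltjes inversion both measures have densities on $D_1^2$, equal to $(2\pi i)^{-2}$ times the alternating sums of the four boundary values. We must integrate the difference against $dx_1dx_2=4y_1y_2\,d\theta_1d\theta_2$.

As $g_2$ runs over the unit circle, the integrals of $d^{-1}$, $d^{-2}$ and $d^{-3}$ are $O(\log(2/\delta))$, $O(\delta^{-1})$ and $O(\delta^{-2})$. The same holds for $g_1$. So the remainder contributes
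\[
O(\Lambda/\delta+\Lambda^2\delta^{-2}y_0^{-2})=O(\Lambda/\delta).
\]

By symmetry it remains to treat the term $j=1$. Fix either boundary value of $g_2$, and put $F(t)=\partial_1H(t,g_2)=g_2(1-ctg_2)^{-2}$ and $v=G_1-g_1$. The two boundary values in the first variable combine to
\[
F(g_1)v-F(\bar g_1)\bar v=2iF(g_1)\im v+\big(F(g_1)-F(\bar g_1)\big)\bar v.
\]
The first term contributes $O(\Lambda/\delta)$, by Proposition 3.4. For the second we have
\[
\int|F(g_1)-F(\bar g_1)|\,y_2\,d\theta_2\lesssim\min\Big(\frac{y_1}{\delta^2},\ \frac{y_1}\delta+\log\frac2\delta\Big).
\]
The first bound comes from integrating $F'$ along the shorter arc between $g_1$ and $\bar g_1$. The second comes from $y_2\le|\bar g_2-cg_1|+y_1=d+y_1$ and its analogue for $\bar g_1$. Use the first bound for $y_1<\delta$ and the second for $y_1\ge\delta$. Since $|v|y_1\lesssim\Lambda/y_1$, the integral in $\theta_1$ is $\lesssim\Lambda(\delta^{-1}+\log^2(2/\delta))\lesssim\Lambda/\delta$.\qed

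\section{Sharpness}

\noindent{\bf 8.1.} {\em The orders $\Lambda$ and $\Lambda/\delta$ are attained.} Fix $0<\delta\le1/2$ and put $c=1-\delta$. Fix a bounded classical variable $X$ with $EX=0$, $EX^2=1$ and $EX^3>0$. Let $\rho$ be the bi-free convolution of $N$ copies of the law of $((\delta/N)^{1/2}X,0)$ and of $N^2$ copies of the planar central limit distribution with covariance matrix $N^{-2}\left(\begin{smallmatrix}c&c\\c&1\end{smallmatrix}\right)$. Put $\kappa_3=\delta^{3/2}N^{-1/2}EX^3$. For large $N$ we have $\Lambda\asymp\kappa_3$, with constants depending only on $X$.

The cumulants of $\rho$ are those of $\gamma_c$, except for those of order at least three in the first variable alone. The third is $\kappa_3$ and each higher one is $O(1/N)$. So the Cauchy transform of $\rho$ is $\sum_{n\ge0}c^n(G_1g_2)^{n+1}$, where, coefficient by coefficient,
\[
G_1=g_1+\kappa_3\,\frac{g_1^4}{1-g_1^2}+O(1/N).
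\]
Define polynomials by $T_a(2\cos\theta)=2\cos a\theta$. For $z=g+1/g$ we have $(g^{-1}-g)/(z-x)=1+\sum_{a\ge1}T_a(x)g^a$. Comparing coefficients gives
\[
\int T_{b+3}(x_1)T_b(x_2)\,d(\rho-\gamma_c)=(b+1)c^b\kappa_3+O(1/N)\qquad(b\ge1).
\]
For $b=\lceil1/\delta\rceil$ we have $(b+1)c^b\ge1/(8\delta)$. The supports shrink to $[-2,2]^2$, by the inequality $\|\sum a_n\|\le\max\|a_n\|+2(\sum\varphi(a_n^2))^{1/2}$ for centered free hermitian variables and a faithful state \cite{V0}. So for large $N$ the two polynomials are bounded by $3$ on the supports, and $\|\rho-\gamma_c\|\gtrsim\Lambda/\delta$.

Thus Theorem 7.2 b) is sharp. Since the test function is a product, also $c(2,\delta)\gtrsim1/\delta$ in Theorem 6.1. Finally $\int T_3(x_1)\,d(\rho-\gamma_c)=\kappa_3$, so the order $\Lambda$ is optimal in Theorem 7.2 a), and in Theorem 6.1 for every $m$.

\bigskip
We end with a converse of Lindeberg--Feller type. It shows that the quantities $L_{kl}$ with $k\ne l$ belong in the hypothesis.

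\no{8.2. Proposition.} {\em Consider a sequence of systems as in 1.1. Suppose that $\sum_n\varphi(a_k^{(n)}a_l^{(n)})\to C_{kl}$, where $C_{kk}=1$, and that $\max_n\varphi((a_k^{(n)})^2)\to0$, for all $k,l$. If $\Phi_S(f)\to\Phi_s(f)$ for all words of length at most $3$ and all $f_j\in C_0(\R)$, then $L_{kl}\to0$ for all $k,l$.}

\pf Take $\alpha=(k,l,k)$. Let $u$ range over the cone $\im u>\max(R,|\re u|)$, where $R$ is a large absolute constant. For a centered law $\rho$ of variance at most $v\le3$, the equation $G_\rho(\omega)=1/u$ reads
\[
\omega=u+\frac u\omega\int\frac{t^2\,d\rho(t)}{\omega-t}.
\]
The right side is a contraction of the disc $|\omega-u|\le1$. With $h(t)=t/(u-t)$ we obtain
\[
\omega-u=\int t\,h(t)\,d\rho(t)+O(v^2),\qquad Y(t)=h(t)+O(v),
\]
and also $\|Y\|=O(1)$ and $\|Y\xi\|^2=O(v/R^2)$. So if both variances are at most $v$, then \eqref{hyper} continues $r_{[3]}$ to the cone, and $r_{[3]}=\varphi(Y_1Y_2Y_3)+O(v^2)$.

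This applies to each summand, to $S$ and to $s$, and additivity persists by continuation. The sum of the squared variances of the summands tends to $0$. By hypothesis the resolvent moments of $S$ of order at most three converge to those of $s$, and by equicontinuity they do so locally uniformly. Hence for $S$ we have $\omega-u\to1/u$ and $r_{[3]}\to0$. Now set all $u_j$ equal to $u=2iR$. Then
\[
\re h=-|h|^2,\qquad h(t)=\frac{t+t\,h(t)}u.
\]
The first limit gives $\sum_n\varphi\big((a_k^{(n)})^2h(a_k^{(n)})\big)\to0$. Taking real parts, we deduce
\[
\sum_n\|(Y_j^{(n)}-a_k^{(n)}/u)\xi\|^2\to0\qquad(j=1,3),
\]
and likewise for the adjoints. By the Cauchy--Schwarz inequality, the second limit now gives $\sum_n\varphi\big(a_k^{(n)}h(a_l^{(n)})a_k^{(n)}\big)\to0$. Taking real parts again, we may replace $h$ by $|h|^2$. For each $\epsilon>0$ there is $c_\epsilon$ with $\vartheta\le\epsilon+c_\epsilon|h|^2$. Hence $L_{kl}\to0$.\qed

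\end{document}
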